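\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\F}{\mathbb{F}}
\newcommand*{\wF}{\widetilde{\F}}
\newcommand*{\va}{{\boldsymbol{\alpha}}}
\newcommand*{\br}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\rank}{rank}

\title{Fractional exponents for $k$-wise oddtowns\\ with unrestricted intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\va \in \{0,1,*\}^k$, let $f_\va(n)$ be the maximum size of a family of subsets of $[n]$ whose $j$-wise intersections have parity $\alpha_j$ whenever $\alpha_j \ne *$. Dong, Ouyang and Wei showed that without stars $f_\va(n)$ is either exponential or of order $n^{1/t}$ for an integer $t$, and asked what happens in general. We find all patterns for which $f_\va(n)$ is not $O(\sqrt n)$, and the order of growth in every such case that is not exponential. The orders that occur are
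\[
n, \quad n/\log n, \quad n^{2/3}, \quad n^{3/5}, \quad n^{4/7}, \quad \dots.
\]
For all other patterns we bound the exponent within a factor of $4$, and we find it when the first prescribed entry comes late enough.

We also determine the order of growth in their ville problem, and give the first superlinear construction, of size $\Omega(n^{4/3})$, for a problem of Johnston and O'Neill modulo $3$.
\end{abstract}

\section{Introduction}

How large can a family of subsets of $[n] = \{1,\dots,n\}$ be if its intersection sizes are restricted modulo a fixed integer? Questions of this kind, such as the one answered by the Frankl--Wilson theorem~\cite{FW}, have shaped the linear algebra method in combinatorics; see~\cite{BF}. The basic examples are due to Berlekamp~\cite{Ber} and Graver~\cite{Gra}. If all pairwise intersections are even, then a family of odd sets (an \emph{oddtown}) has at most $n$ members, while a family of even sets (an \emph{eventown}) can have $2^{\lfloor n/2\rfloor}$.

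These theorems have been extended to $k$-wise intersections in two ways. Vu~\cite{Vu}, Grolmusz and Sudakov~\cite{GS}, and Szab\'o and Vu~\cite{SV} restrict the set sizes and the $k$-wise intersections, and leave everything in between free. For odd sets with even $k$-wise intersections, the maximum stays linear in $n$. O'Neill and Verstra\"ete~\cite{OV}, Johnston and O'Neill~\cite{JO}, and Wei, Zhang and Ge~\cite{WZG} instead prescribe the parity of the $j$-wise intersections for every $j \le k$. Dong, Ouyang and Wei~\cite{DOW} completed this second line of work, and closed their paper with three problems. The first asks for a common generalization of the two settings. This paper addresses all three. Implied constants may depend on the pattern under consideration.

\paragraph{The $\va$-town problem.}
Let $\wF_2 = \F_2 \cup \{*\}$. For a \emph{pattern} $\va \in \wF_2^k$, write $D = D(\va) = \{j : \alpha_j \ne *\}$. A family is an \emph{$\va$-town} if, for each $j \in D$, any $j$ distinct members have an intersection of parity $\alpha_j$. Let $f_\va(n)$ be the maximum size of an $\va$-town on $[n]$.

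The \emph{level} $\lv(\va)$ is the least $t \ge 0$ for which there are $c_0,\dots,c_t \in \F_2$ with
\[
\alpha_j = \sum_{r=0}^t c_r \binom jr \qquad \text{for all } j \in D \text{ with } j > t.
\]
For patterns without stars this is the level of~\cite{DOW}, because their first $2t+1$ canonical vectors span exactly the sequences of this form. In general, $\lv(\va)$ is the least level obtainable by replacing the stars with zeros and ones. Patterns of level $0$ admit exponentially large towns. For patterns of level $t \ge 1$ without stars, the main theorem of~\cite{DOW} gives $f_\va(n) = \Theta(n^{1/t})$, together with the leading constant.

\begin{problem}[{\cite[Problem 13]{DOW}}] \label{prob:main}
Find the asymptotic behavior of $f_\va(n)$ for all $\va \in \wF_2^k$.
\end{problem}

The obvious guess is that one should fill in the stars optimally, so that the level again decides the order of growth. Our main result shows that this is false. It gives the complete list of patterns that beat $\sqrt n$.

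\begin{theorem} \label{thm:main}
Let $\va \in \wF_2^k$ have positive level. Then
\[
f_\va(n) = \begin{cases}
\Theta(n) & \text{if } \lv(\va) = 1,\\
\Theta(n/\log n) & \text{if } \lv(\va) = 2 \text{ and } D \setminus \{1\} = \{2,4\},\\
\Theta\bigl(n^{\ell/(2\ell-1)}\bigr) & \text{if } \lv(\va) = 2 \text{ and } D \setminus \{1\} = \{2,2\ell+2\} \text{ with } \ell \ge 2,\\
O(\sqrt n) & \text{otherwise.}
\end{cases}
\]
In the last case, $f_\va(n) = \Theta(\sqrt n)$ if $\lv(\va) = 2$.
\end{theorem}

The two middle cases describe families whose pairwise intersections are odd and whose $(2\ell+2)$-wise intersections are even, or the reverse. Filling in the stars in any way reduces the maximum to $O(\sqrt n)$. In fact, so does filling in a single star at a position $j \ge 3$. The table gives some examples.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$\va$ & level & order of $f_\va(n)$ \\ \hline
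$(1,*,*,0)$ & 1 & $n$ \\
$(*,1,*,0)$ & 2 & $n/\log n$ \\
$(*,1,*,*,*,0)$ & 2 & $n^{2/3}$ \\
$(*,1,*,*,*,*,*,0)$ & 2 & $n^{3/5}$ \\
$(*,1,*,0,*,0)$ & 2 & $n^{1/2}$ \\
$(*,*,1,*,0)$ & 2 & $n^{1/2}$ \\ \hline
\end{tabular}
\end{center}

At higher levels, the guess is always correct up to a factor of $4$ in the exponent, and it can fail only if some early entry is prescribed.

\begin{theorem} \label{thm:general}
Let $\va \in \wF_2^k$ have level $t \ge 1$.
\begin{enumerate}
\item[(i)] We have $f_\va(n) = \Omega(n^{1/t})$ and $f_\va(n) = O(n^{4/(t+1)})$.
\item[(ii)] There is $s = s(t)$, independent of $k$, such that $f_\va(n) = \Theta(n^{1/t})$ whenever $\min D \ge s$.
\end{enumerate}
\end{theorem}

\paragraph{The $\va$-ville problem.}
Let $g_\ell(n)$ be the maximum size of a family on $[n]$ in which
\[
|F_1 \cap \dots \cap F_\ell| + |F_1 \cup \dots \cup F_\ell|
\]
is odd for any $\ell$ distinct members. This is the function $g_{\va_\ell^k}(n)$ of~\cite{DOW}. It was shown there that $g_\ell$ is bounded if $\ell \ge 2$ is a power of $2$, and that $g_\ell(n) = \Omega(n^{1/\ell})$ otherwise. The growth in the second case was left open~\cite[Problem 14]{DOW}. We determine its order.

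\begin{theorem} \label{thm:ville}
Suppose that $\ell$ is not a power of $2$, and let $P$ be the largest power of $2$ dividing $\ell$. Then $g_\ell(n) = \Theta(n^{1/P})$.
\end{theorem}

\paragraph{A problem modulo $3$.}
Consider families on $[n]$ in which all sizes and pairwise intersection sizes are divisible by $3$, but no intersection of three distinct members has size divisible by $3$. Write $f_{3,(0,0,\{1,2\})}(n)$ for the maximum size of such a family. Johnston and O'Neill~\cite{JO} proved the bounds $\Omega(n)$ and $O(n^2)$ and asked for the truth; see also~\cite[Problem 15]{DOW}. We show that the answer is not linear.

\begin{theorem} \label{thm:three}
We have $f_{3,(0,0,\{1,2\})}(n) = \Omega(n^{4/3})$.
\end{theorem}

The upper bounds in~\cite{DOW,WZG} form an oddtown out of $t$-wise intersections, which requires a run of consecutive prescribed entries. We use linear dependencies instead. When $n$ is small, a member of the family can be imitated by a sum of other members. Multiplying a set by its imitations changes little, but it turns a short intersection into a long one. In this way information passes across the stars.

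\paragraph{Paper organization.}
\Cref{sec:pre} contains the general tools. The lower and upper bounds of \Cref{thm:main} are proved in \Cref{sec:lower,sec:upper}. \Cref{thm:general,thm:ville} are proved in \Cref{sec:general}, and \Cref{thm:three} in \Cref{sec:three}. \Cref{sec:remarks} lists what remains open.

\section{Preliminaries} \label{sec:pre}

We write $[\mathcal E]$ for the indicator of a statement $\mathcal E$. We use two consequences of Lucas' theorem, for $P$ a power of $2$. First, $\binom{c+r}{c}$ is odd if $P \mid c$ and $0 \le r < P$. Second, the sequences $j \mapsto \binom jr \bmod 2$ with $0 \le r < P$ form a basis of the $P$-periodic binary sequences.

\subsection{The cost of a set function}

Let $p$ be a prime; we take $p = 2$ except in \Cref{sec:three}. The \emph{cost} of a function $\chi \colon 2^V \to \F_p$ is the least $n$ for which there are $Q_1,\dots,Q_n \subseteq V$, not necessarily distinct, with
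\[
\chi(X) = \sum_{x=1}^n [X \subseteq Q_x] \qquad \text{for all } X \subseteq V.
\]
The sets $F_i = \{x \in [n] : i \in Q_x\}$, $i \in V$, then satisfy $|\bigcap_{i \in X} F_i| \equiv \chi(X) \pmod p$ for nonempty $X$. They can be made distinct, without changing any residue, by adding $\lceil \log_2 |V| \rceil$ groups of $p$ identical points.

Cost is subadditive; this is the Partition--Sum Lemma of~\cite{JO}. It is submultiplicative, because $[X \subseteq Q][X \subseteq Q'] = [X \subseteq Q \cap Q']$. Also, regarding $\chi$ as the function $X \mapsto \chi(X \cap V)$ on a larger set does not increase its cost.

\begin{lemma} \label{lem:cost}
\begin{enumerate}
\item[(i)] Partition $V$ into $s$ classes. If $\chi(X)$ depends only on which classes $X$ meets, then $\chi$ has cost less than $p2^s$.
\item[(ii)] If $\theta(y) = \sum_{r \le t} c_r \binom yr$ for all $y > t$, then $X \mapsto \theta(|X|)$ has cost $O_{p,t}(|V|^t)$.
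\end{enumerate}
\end{lemma}

\begin{proof}
By inclusion--exclusion, a function as in (i) is a linear combination of the functions $[X \subseteq Q]$, where $Q$ is a union of classes. A function as in (ii) is a linear combination of the functions $[S \subseteq X]$ and $[X = S]$ with $|S| \le t$, and (i) applies to each of these.
\end{proof}

\subsection{Imitating sets by sums of other sets}

Let $F_1,\dots,F_m \subseteq [n]$, and let $e_i \in \F_2^n$ be the indicator vector of $F_i$. We multiply vectors coordinatewise, so that $e_i^2 = e_i$. Put $e_X = \prod_{i \in X} e_i$, and let $\mu(v)$ be the sum of the coordinates of $v$. In an $\va$-town, $\mu(e_X) = \alpha_{|X|}$ whenever $|X| \in D$. Every matrix of the form $(\mu(v_a w_b))_{a,b}$ has rank at most $n$.

For a tuple $z = (z_1,\dots,z_s)$ of indices and $x \in [n]$, write $z(x) = (e_{z_1}(x),\dots,e_{z_s}(x)) \in \F_2^s$.

\begin{lemma} \label{lem:imitate}
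For positive integers $t \le s$ and $R$ there is $\varepsilon > 0$ with the following property. If $1 \le n \le \varepsilon m^t$, then there are a tuple $\mathbf i = (i_1,\dots,i_s)$ and sets of tuples $\Lambda_1,\dots,\Lambda_R \subseteq [m]^s$ such that:
\begin{enumerate}
\item[(i)] each $|\Lambda_r|$ is odd, all tuples have distinct entries, and $\mathbf i,\Lambda_1,\dots,\Lambda_R$ use pairwise disjoint sets of indices;
\item[(ii)] $\sum_{z \in \Lambda_r} \prod_{j \in S} (e_{z_j} + e_{i_j}) = 0$ for all $r$ and all $S \subseteq [s]$ with $|S| \ge t$;
\item[(iii)] if $\varphi \colon \F_2^s \to \F_2$ equals $1$ at every vector that differs from $\mathbf i(x)$ in fewer than $t$ places, then $\sum_{z \in \Lambda_r} \varphi(z(x)) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N = \lfloor m/(sR) \rfloor$. Choose uniformly at random distinct indices $i_j$ and pairwise disjoint $(N-1)$-sets $Z_{j,r}$ avoiding them, for $j \in [s]$ and $r \in [R]$. Fix $r$ and condition on the sets $Z_j = Z_{j,r} \cup \{i_j\}$. Then $\mathbf i$ is uniform in $Z = Z_1 \times \dots \times Z_s$.

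Let $L$ be the space of functions $\rho \colon Z \to \F_2$ satisfying two conditions:
\begin{itemize}
\item $\rho$ sums to zero along every axis-parallel line;
\item for every $t$-set $S$ and every fixing of the coordinates outside $S$, we have $\sum \rho(z) \prod_{j \in S} e_{z_j} = 0$, where the sum is over the coordinates in $S$.
\end{itemize}
The codimension of $L$ is at most $\eta N^s$, where $\eta = s/N + \binom st n/N^t$. The number of points at which all of $L$ vanishes is at most this codimension. So, with probability at least $1-\eta$, some $\rho \in L$ has $\rho(\mathbf i) = 1$. For small $\varepsilon$ we have $R\eta < 1$, and we may assume that such a $\rho$ exists for every $r$.

Let $\Lambda_r$ consist of the $z$ with $\rho(z) = 1$ and $z_j \ne i_j$ for all $j$. Along a line in direction $j$, the sum of $\rho$ over $z_j \ne i_j$ equals its value at $z_j = i_j$. Therefore
\[
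\sum_{z_j \ne i_j} \rho(z)(e_{z_j} + e_{i_j}) = \sum_{z_j \in Z_j} \rho(z) e_{z_j}.
\]
Apply these two facts one coordinate at a time. They give $|\Lambda_r| \equiv \rho(\mathbf i) = 1$. They also turn the sum in (ii) into $\sum \rho(z) \prod_{j \in S} e_{z_j}$, taken over all $z$ that agree with $\mathbf i$ outside $S$. This vanishes because $S$ contains a $t$-set.

For (iii), write $\varphi(\zeta) + 1$ as a multilinear polynomial in the variables $\zeta_j + e_{i_j}(x)$. All its monomials have degree at least $t$, so (i) and (ii) apply.
\end{proof}

\begin{lemma} \label{lem:raise}
Let $P \ge t$ be a power of $2$ and let $s \ge 2P-1$. Apply \Cref{lem:imitate} with $R = k+1$ to an $\va$-town, where $\va \in \wF_2^k$. Let $X$ consist of $i_1,\dots,i_s$ and possibly some entries of a tuple in $\Lambda_1$. If $b \in D$, $b \ge |X|$ and $b \equiv |X| \pmod P$, then $\mu(e_X) = \alpha_b$.
\end{lemma}

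\begin{proof}
Put $q_r = \sum_{z \in \Lambda_r} \sum_{C} \prod_{j \in C} e_{z_j}$, where $C$ runs over the $P$-subsets of $[2P-1]$. This is a sum of an odd number of $P$-fold products. Since $\binom wP$ is odd for $P \le w \le 2P-1$, \Cref{lem:imitate}(iii) shows that $q_r$ equals $1$ on $F_{i_1} \cap \dots \cap F_{i_s}$. Hence $e_X = e_X q_2 \cdots q_{c+1}$, where $c = (b-|X|)/P$. The right-hand side is a sum of an odd number of vectors $e_{X'}$ with $|X'| = b$.
\end{proof}

\begin{corollary} \label{cor:period}
Let $P$ be a power of $2$. Suppose that $a,b \in D$ satisfy $2P-1 \le a < b$, $a \equiv b \pmod P$ and $\alpha_a \ne \alpha_b$. Then $f_\va(n) = O(n^{1/P})$.
\end{corollary}

\begin{proof}
Otherwise \Cref{lem:raise}, with $t = P$, $s = a$ and $X = \{i_1,\dots,i_s\}$, gives $\alpha_a = \alpha_b$.
\end{proof}

Without stars, Wei, Zhang and Ge~\cite{WZG} obtained this conclusion whenever $a \ge P$. \Cref{thm:main} shows that their weaker hypothesis is not enough here.

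\subsection{A rank inequality}

Given finite sets $U,V$ and $\Pi \subseteq U \times V$, call $(a_1,a_2,b_1,b_2)$ a \emph{square} if $(a_s,b_t) \in \Pi$ for all $s,t \in \{1,2\}$. Let $C$ be a function from the squares to a field. Fixing $(a_1,a_2)$ gives a matrix indexed by $b_1$ and $b_2$; let $r(a_1,a_2)$ be its rank. Define $r'(b_1,b_2)$ symmetrically. The next lemma is proved by the tensor power trick.

\begin{lemma} \label{lem:square}
If $C(a,a,b,b) \ne 0$ for all $(a,b) \in \Pi$, then
\[
|\Pi|^2 \le \Bigl(\sum_{a_1,a_2} r(a_1,a_2)\Bigr)\Bigl(\sum_{b_1,b_2} r'(b_1,b_2)\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\Pi \ne \emptyset$. Let $N$ be a multiple of $|\Pi|$. Write a sequence of $N$ squares as $(\mathbf a_1,\mathbf a_2,\mathbf b_1,\mathbf b_2)$. Call it \emph{balanced} if $C$ is nonzero on all $N$ squares and, for all $s,t$, every element of $\Pi$ occurs $N/|\Pi|$ times in $(\mathbf a_s,\mathbf b_t)$. Balanced sequences exist by the hypothesis. They form $\omega = N^{O(1)}$ orbits under permutations of the $N$ positions. Let $O$ be a largest orbit. Write $\#(a_1a_2b_1)$, and so on, for the sizes of its projections. By transitivity, all fibers of a map between two projections have the same size.

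Fix $(\mathbf a_1,\mathbf a_2)$ in the projection of $O$, and take the Kronecker product of the $N$ corresponding matrices. Keep the rows $\mathbf b_1$ for which $(\mathbf a_1,\mathbf a_2,\mathbf b_1)$ is in the projection of $O$, and likewise the columns. There are $\#(a_1a_2b_1)/\#(a_1a_2)$ rows, and none is zero. Every nonzero entry is a balanced sequence, so each column has at most $\omega|O|/\#(a_1a_2b_2)$ nonzero entries. The supports of a column basis cover all rows, which bounds the rank from below. Summing over $(\mathbf a_1,\mathbf a_2)$, and then arguing symmetrically, we get
\[
\Bigl(\sum r\Bigr)^N \ge \frac{\#(a_1a_2b_1)\,\#(a_1a_2b_2)}{\omega|O|}, \qquad
\Bigl(\sum r'\Bigr)^N \ge \frac{\#(a_1b_1b_2)\,\#(a_2b_1b_2)}{\omega|O|}.
\]
An element of $O$ is determined by its projections to $a_1a_2b_s$ and $a_sb_1b_2$, and these agree on $a_sb_s$. Hence
\[
|O| \le \frac{\#(a_1a_2b_s)\,\#(a_sb_1b_2)}{\#(a_sb_s)} \qquad (s = 1,2).
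\]
It follows that $(\sum r \sum r')^N \ge \#(a_1b_1)\,\#(a_2b_2)/\omega^2 = |\Pi|^{2N}/N^{O(1)}$. Let $N \to \infty$.
\end{proof}

\section{The lower bounds in \texorpdfstring{\Cref{thm:main}}{Theorem 2}} \label{sec:lower}

By \Cref{lem:cost}(ii), a pattern of level $t \ge 1$ has towns of size $m$ on $O(m^t)$ points. Thus
\begin{equation} \label{eq:level}
f_\va(n) = \Omega(n^{1/t}).
\end{equation}
It remains to treat the two middle cases. There $D \setminus \{1\} = \{2,b\}$ with $b = 2\ell+2$, and $\alpha_2 \ne \alpha_b$. Adding a constant to a set function, or changing its values on singletons, costs $O(m)$. So the following lemma suffices.

\begin{lemma}
Let $b = 2\ell+2$. There is a function on $2^{[m]}$ that equals $1$ on all pairs and $0$ on all $b$-sets, and whose cost is $O(m \log m)$ if $\ell = 1$, and $O(m^{2-1/\ell})$ if $\ell \ge 2$.
\end{lemma}

\begin{proof}
Let $\ell = 1$. For disjoint $A,B \subseteq [m]$, put
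\[
\chi_{A,B}(X) = [X \subseteq A \cup B]\,\bigl([|X \cap A| = 1] + [|X \cap B| = 1] + |X \cap A|\bigr).
\]
By \Cref{lem:cost}, this has cost $O(|A|+|B|)$. It vanishes on $4$-sets, as one checks for $|X \cap A| = 0,\dots,4$. On a pair it equals $1$ exactly when the pair meets both $A$ and $B$. Halve $[m]$ repeatedly until only singletons remain, and add up $\chi_{A,B}$ over all the splits. Every pair is separated exactly once, and the total cost is $O(m \log m)$.

Let $\ell \ge 2$. We may assume that $m = s^\ell$. Partition $[m]$ into blocks $V_1,\dots,V_M$ of size $s$, where $M = s^{\ell-1}$. Let $\theta(y) = \binom{y-\ell-1}{\ell}$ for $y > \ell$, and $\theta(y) = 0$ otherwise. Then $\theta(y) = 0$ for $y \le b-2$, and $\theta(b-1) = 1$. Define
\begin{align*}
\chi_1(X) &= [X \text{ consists of one element of a block and a nonempty subset of a later block}],\\
\chi_2(X) &= [X \text{ is a pair inside a block}],\\
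\chi_3(X) &= \sum_{q=1}^M \theta(|X \cap V_q|)\,[X \subseteq V_1 \cup \dots \cup V_q \text{ and } X \not\subseteq V_q].
\end{align*}
By \Cref{lem:cost}, their costs are $O(mM)$, $O(Ms^2)$ and $O(Ms^\ell)$, each of which is $O(s^{2\ell-1})$. On pairs, $\chi_1+\chi_2 = 1$ and $\chi_3 = 0$. On $b$-sets, $\chi_2 = 0$ and $\chi_3 = \chi_1$. So $\chi_1+\chi_2+\chi_3$ works.
\end{proof}

\section{The upper bounds in \texorpdfstring{\Cref{thm:main}}{Theorem 2}} \label{sec:upper}

If the level is positive, then two prescribed entries differ, and \Cref{cor:period} with $P = 1$ gives $f_\va(n) = O(n)$. Suppose that $\lv(\va) \ge 2$. Then there are $a,b \in D$ of the same parity with $2 \le a < b$ and $\alpha_a \ne \alpha_b$. If $a \ge 3$, then \Cref{cor:period} with $P = 2$ gives $f_\va(n) = O(\sqrt n)$. So, throughout this section, we assume that
\[
2,b \in D, \qquad b = 2\ell+2 \ge 4, \qquad \alpha_2 \ne \alpha_b.
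\]
Put $K = \max D$, and let $F_1,\dots,F_m$ be an $\va$-town on $[n]$. We know that $m = O(n)$. We may assume that $n \le \varepsilon m^2$ for a small constant $\varepsilon$, since otherwise $m = O(\sqrt n)$.

We first show that, inside a typical $F_i$, the intersection parities have rank $O(n/m)$. This lets us assign a parity to an intersection in which the same set is listed several times, as if the copies were distinct. We then determine these parities for most pairs of sets.

\subsection{Small rank inside a fixed set}

Let $x \ge 1$ and $y \ge 0$ satisfy $x+y \le K-1$, and let $i \notin V \subseteq [m]$. Let $M_i^{x,y}(V)$ be the matrix with entries $\mu(e_ie_Xe_Y)$, whose rows are the $x$-subsets $X$ of $V$ and whose columns are the $y$-subsets $Y$ of $[m] \setminus (V \cup \{i\})$. Let $r_i(x,y)$ be its maximum rank over all $V$.

\begin{lemma} \label{lem:link}
We have $\sum_i r_i(x,y) = O(n)$.
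\end{lemma}

\begin{proof}
We use downward induction on $y$. If $x+y = K-1$, the matrices are constant and the sum is at most $m$. Otherwise, partition $[m]$ uniformly at random into $V_0,V_1,V_2$. For $i \in V_0$, let $M_i'$ be the submatrix of $M_i^{x,y}(V_1)$ with columns $Y \subseteq V_2$.

The functions
\[
(i,X) \longmapsto \mu(e_ie_X \cdot e_{i'}e_Y) \qquad \text{on } V_0 \times \tbinom{V_1}{x},
\]
for $i' \in V_0$ and $Y \in \binom{V_2}{y}$, span a space of dimension at most $n$. At $i = i'$ such a function is column $Y$ of $M_{i'}'$. At any other $i$ it is a column of $M_i^{x,y+1}(V_1)$. Therefore
\[
\sum_{i \in V_0} \rank M_i' \le n + \sum_i r_i(x,y+1).
\]

Now fix $i$ and a nonsingular submatrix of order $r_i(x,y)$ of some $M_i^{x,y}(V)$. Its rows and columns involve disjoint sets of indices. Each column lies in $V_2$ with probability $3^{-y}$. Given these columns, choose a nonsingular square submatrix using all of them. Each of its rows lies in $V_1$ with probability $3^{-x}$. So the expectation of the left-hand side above is at least $3^{-K} \sum_i r_i(x,y)$.
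\end{proof}

After discarding at most half of the sets, we may assume that $r_i(x,y) \le h$ for all $i,x,y$, where $1 \le h = O(n/m)$. Write $\delta_i$ for the indicator function of $\{i\}$.

\begin{lemma} \label{lem:complete}
For every $i$ there is a subspace $H_i \subseteq \F_2^{[m]}$ of dimension $O(h)$, containing $\delta_i$ and the constants, with the following property. For every $Y \subseteq [m] \setminus \{i\}$ with $|Y| \le K-2$, some $f_{i,Y} \in H_i$ satisfies $f_{i,Y}(z) = \mu(e_ie_ze_Y)$ for all $z \notin Y$.
\end{lemma}

\begin{proof}
Fix $i$ and the size of $Y$. Consider the matrix $M(z,Y) = \mu(e_ie_ze_Y)$ with $z \ne i$. Call a square submatrix \emph{clean} if none of its row indices belongs to any of its column sets. A nonsingular clean submatrix has order at most $h$. For $s = 1,\dots,K-1$, let $M_s$ be a largest nonsingular clean submatrix, possibly empty, whose rows avoid those of $M_1,\dots,M_{s-1}$. Let $E$ consist of $i$, all these row indices, and all elements of the column sets. Then $|E| = O(h)$.

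Any $Y$ avoids the rows of some $M_s$. For $z \notin E \cup Y$, adding row $z$ and column $Y$ to $M_s$ gives a singular matrix, by maximality. So, outside $E \cup Y$, column $Y$ of $M$ is a fixed linear combination of the columns of $M$ that are used by $M_s$. Let $H_i$ be spanned by these columns (extended arbitrarily to $z = i$), by the $\delta_z$ with $z \in E$, and by the constants, over all $s$ and all sizes of $Y$.
\end{proof}

Increasing $h$ by a constant factor, we assume that $\dim H_i \le h$ for all $i$.

\subsection{Clones}

Partition $[m]$ into a set $W$ and \emph{pools} $Z_1,\dots,Z_{3K}$. For distinct $i,j \in W$, an \emph{$i$-clone of $j$} is a subset $u$ of one pool such that
\[
\sum_{z \in u} f(z) = f(j) \qquad \text{for all } f \in H_i.
\]
Clones have odd size, since $H_i$ contains the constants. Put $\bar u = \sum_{z \in u} e_z$. Call distinct $i,j \in W$ \emph{compatible} if every pool contains an $i$-clone of $j$ and a $j$-clone of $i$.

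We can choose the partition so that $|W| = \Omega(m)$ and only $O(mh) = O(n)$ pairs in $W$ are incompatible. Indeed, choose it uniformly at random, fix $i$ and $r$, and view the indices as linear functionals on $H_i$. The probability that $j$ lies in $W$ and outside the span of $Z_r$ equals the probability that $j$ lies in $Z_r$ and outside the span of $Z_r \setminus \{j\}$. The latter event holds for at most $h$ indices $j$ at a time. The claim follows from the inequalities of Markov and Chebyshev.

By a \emph{product} we mean a product of factors $e_a$ with $a \in W$ and factors $\bar u$ coming from distinct pools. Let $w$ be a product of at most $K-1$ factors, one of which is $e_i$. Expanding $w$ and adding the corresponding functions $f_{i,Y}$, we obtain $f_{i,w} \in H_i$ such that $f_{i,w}(z) = \mu(e_zw)$ for every index $z$ not used in $w$. In particular,
\begin{equation} \label{eq:clone}
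\mu(\bar uw) = \mu(e_jw)
\end{equation}
if $e_j$ is not a factor of $w$ and $u$ is an $i$-clone of $j$ in a pool not used by $w$.

Next let $u$ be an $i$-clone and $u'$ an $i'$-clone of $j$, in different pools. Let $w$ be a product of at most $K-2$ factors that includes $e_i$ and $e_{i'}$, does not include $e_j$, and avoids these two pools. Two applications of \eqref{eq:clone} give
\begin{equation} \label{eq:swap}
\mu(e_j \bar u w) = \mu(\bar u' \bar u w) = \mu(e_j \bar u' w).
\end{equation}

Let $A,B$ be nonempty multisets of elements of $W$. Call $(A,B)$ \emph{admissible} if $|A|+|B| \le K$ and every element of $A$ is compatible with every element of $B$. A \emph{realization} of $(A,B)$ is a product with one factor for each occurrence of an element, subject to two rules:
\begin{itemize}
\item the factor for an occurrence of $a$ is either $e_a$, or $\bar u$ for an $a'$-clone $u$ of $a$, where $a'$ lies in the other multiset and $e_{a'}$ is itself a factor;
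\item no factor $e_a$ is repeated.
\end{itemize}
All realizations have the same value of $\mu$. Indeed, by \eqref{eq:clone} we may arrange that $e_a$ is a factor for every element $a$. By \eqref{eq:swap} we may then replace the clones one at a time, passing through unused pools if necessary. Denote the common value by $\br AB = \br BA$.

We write $A+a$ for $A$ with one more copy of $a$, and $a^x$ for $x$ copies of $a$. Two properties will be used repeatedly.
\begin{enumerate}
\item[(A)] If $|A|+|B| \in D$, then $\br AB = \alpha_{|A|+|B|}$.
\item[(B)] Let $w$ realize $(A,B)$ and contain the factor $e_i$, where $i \in A$. Then $\br{A}{B+z} = f_{i,w}(z)$ whenever $(A,B+z)$ is admissible.
\end{enumerate}
Property (A) holds because a realization is a sum of an odd number of vectors $e_X$ with $|X| = |A|+|B|$. For (B), realize the extra $z$ by an $i$-clone in an unused pool.

Call a compatible pair $(i,j)$ \emph{regular} if
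\begin{equation} \label{eq:regular}
\br AB + \br{A+i}{B} + \br{A}{B+j} + \br{A+i}{B+j} = 0
\end{equation}
for all admissible $(A,B)$ with $i \in A$, $j \in B$ and $|A|+|B| \le K-2$. This is symmetric in $i$ and $j$.

\begin{lemma} \label{lem:regular}
All but $O(n)$ compatible pairs are regular.
\end{lemma}

\begin{proof}
By a random bipartition, we can keep a set $\mathcal B$ of at least a quarter of the exceptional ordered pairs in which no index is both a first and a second coordinate. For each $(i,j) \in \mathcal B$, fix $(A,B)$ violating \eqref{eq:regular}. Let $c_{ij}$ be a realization of it that avoids $Z_1$ and $Z_2$, and in which all factors other than $e_i,e_j$ are clones. Let $v_{ij} \subseteq Z_1$ be an $i$-clone of $j$. Consider the $\mathcal B \times \mathcal B$ matrix with entries
\[
\mu\bigl(e_i(e_j + \bar v_{ij}) \cdot c_{i'j'}\bigr).
\]
By \eqref{eq:clone}, the entry vanishes when $j \ne j'$. So the matrix is block diagonal.

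Fix a column $(i',j)$, with its pair $(A,B)$ and $c = c_{i'j}$. Take an $i'$-clone $v \subseteq Z_2$ of $j$, and put $f = f_{j,c} + f_{j,c\bar v} \in H_j$. By \eqref{eq:swap}, the entry in row $(i,j)$ equals $\mu(e_ic) + \mu(e_ic\bar v)$. For $i \ne i'$ this is $f(i)$. For $i = i'$ it is $\br AB + \br{A}{B+j}$, whereas
\[
f(i') = \br{A+i'}{B} + \br{A+i'}{B+j}
\]
by (B). These two values differ. So each block is an identity matrix plus a matrix of rank at most $h$, and $|\mathcal B| \le n + mh$.
\end{proof}

\begin{lemma} \label{lem:middle}
Let $x,y \ge 2$ and $x+y = K-2$. All but $O(n)$ regular pairs $(i,j)$ satisfy $\br{i^x}{j^y} = \alpha_K$.
\end{lemma}

\begin{proof}
Let $\Pi \subseteq W \times W$ be the set of exceptions. For a square $(a_1,a_2,b_1,b_2)$, put
\[
A = a_1^{x-1} + a_2, \qquad B = b_1^{y-1} + b_2, \qquad C(a_1,a_2,b_1,b_2) = \br AB + \alpha_K.
\]
Then $C(a,a,b,b) = 1$ on $\Pi$. By \Cref{lem:square} and symmetry, it suffices to show that $\sum r(a_1,a_2) = O(n)$. By (B), we have $r(a,a) \le h$.

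The pairs $(a_1,b_1)$ and $(a_2,b_1)$ are regular. So $\br{A+a_1}{B}$ and $\br{A+a_2}{B}$ both equal $\br AB + \br{A}{B+b_1} + \alpha_K$. Hence
\begin{equation} \label{eq:C}
C = \br AB + \br{A+a_1}{B} + \br{A+a_2}{B} + \br{A+a_1+a_2}{B}.
\end{equation}
For $a_1 < a_2$, associate with $(a_1,a_2,b_2)$ and $(a_1,a_2,b_1)$ the vectors
\[
e_{b_2}(e_{a_1} + \bar u_1)(e_{a_2} + \bar u_2)\,\bar u_3 \cdots \bar u_x
\qquad \text{and} \qquad
e_{a_1}e_{a_2}\,\bar v_1 \cdots \bar v_{y-1}.
\]
Here $u_s \subseteq Z_s$ is a $b_2$-clone of $a_2$ for $s = 2$, and a $b_2$-clone of $a_1$ otherwise, while $v_s \subseteq Z_{x+s}$ is an $a_1$-clone of $b_1$. Multiply a vector of the first kind by one of the second kind, which gives $K$ factors, and apply $\mu$. If the two pairs $(a_1,a_2)$ differ, the result is $0$ by \eqref{eq:clone}. If they agree, it is $C$ by \eqref{eq:C}. Thus $\sum_{a_1 < a_2} r(a_1,a_2) \le n$. The same argument applies to $a_1 > a_2$.
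\end{proof}

\subsection{Completing the proof}

Call $(i,j)$ \emph{typical} if it is regular and satisfies the conclusion of \Cref{lem:middle} for all $x,y$. Since $n \le \varepsilon m^2$, there are $\Omega(m^2)$ typical pairs. For a typical pair, put
\[
\phi(x) = \br{i^x}{j}, \qquad \psi(y) = \br{i}{j^y} \qquad (1 \le x,y \le K-1).
\]
Then $\phi(1) = \psi(1) = \alpha_2$. By \eqref{eq:regular} and induction, $\br{i^x}{j^y} = \phi(x) + \psi(y) + \alpha_2$ whenever $x+y \le K$. So (A) gives
\begin{equation} \label{eq:sum}
\phi(x) + \psi(y) = \alpha_2 + \alpha_{x+y} \qquad \text{if } x+y \in D.
\end{equation}
In particular,
\begin{equation} \label{eq:end}
\phi(c-1) = \psi(c-1) = \alpha_c \qquad \text{if } c \in D \text{ and } c \ge 2.
\end{equation}
Comparing \Cref{lem:middle} with \eqref{eq:sum} for $x+y = K$, we also find that
\begin{equation} \label{eq:periodic}
\phi \text{ and } \psi \text{ have period } 2 \text{ on } \{2,\dots,K-2\}.
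\end{equation}

\medskip\noindent\textbf{Case 1. $D \setminus \{1\} \ne \{2,b\}$.}
We derive a contradiction, which shows that $m = O(\sqrt n)$.

Suppose that $K = b$, and take $c \in D$ with $2 < c < b$. By \eqref{eq:sum}, we have $\phi(c-1) + \psi(b-c+1) = 1$. Both arguments lie in $\{2,\dots,b-2\}$ and have the same parity. So \eqref{eq:periodic} gives $\phi(c-1) \ne \psi(c-1)$, contrary to \eqref{eq:end}.

Suppose that $K > b$. By \eqref{eq:sum} and \eqref{eq:periodic}, we have $\phi(2) + \psi(2) = \phi(2) + \psi(b-2) = 1$. By \eqref{eq:end} and \eqref{eq:periodic}, we have $\phi(3) + \psi(3) = \phi(b-1) + \psi(b-1) = 0$. However, \eqref{eq:sum} for $x+y = K$ gives
\[
\phi(2) + \phi(3) = \psi(K-2) + \psi(K-3) = \psi(2) + \psi(3).
\]
These three equations are inconsistent.

\medskip\noindent\textbf{Case 2. $D \setminus \{1\} = \{2,b\}$ and $\ell \ge 2$.}
Here $K = b \ge 6$. By \eqref{eq:sum} and \eqref{eq:periodic},
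\[
\phi(b-1) + \phi(b-3) = \psi(1) + \psi(3) = \psi(1) + \psi(b-3).
\]
Since $\psi(1) + \psi(b-1) = 1$, one of $\phi(b-1) + \phi(b-3)$ and $\psi(b-1) + \psi(b-3)$ equals $1$. Exchanging $i$ and $j$ if necessary, assume it is the second. Then, on $\{2,\dots,b-1\}$, the function $\psi$ is a $2$-periodic function plus the indicator of $b-1 = 2\ell+1$. The $\ell$-th difference of a $2$-periodic binary sequence is zero, so
\begin{equation} \label{eq:diff}
\sum_{r=0}^\ell \binom \ell r \psi(\ell+1+r) = 1.
\end{equation}

Fix $i$ for which \eqref{eq:diff} holds for all $j$ in a set $J$ of size $\Omega(m)$. On $J^{\ell+1}$ define
\[
\Phi(j_1,\dots,j_\ell;j) = \sum_{R \subseteq [\ell]} \Bigl\langle i \Bigm| j + j_1 + \dots + j_\ell + \sum_{s \in R} j_s \Bigr\rangle.
\]
This is symmetric in $j_1,\dots,j_\ell$, and $\Phi(j,\dots,j;j) = 1$ by \eqref{eq:diff}. Let $\mathcal S$ be the set of $\ell$-subsets $S \subseteq J$ such that $\Phi(S;j) = 1$ for some $j = j(S)$.

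We first show that $|\mathcal S| \le n$. To $S = \{j_1,\dots,j_\ell\} \in \mathcal S$ assign the vectors
\[
e_i \prod_{s=1}^\ell (e_{j_s} + \bar u_s) \qquad \text{and} \qquad e_S \bar v,
\]
where $u_s \subseteq Z_s$ is an $i$-clone of $j_s$ and $v \subseteq Z_{\ell+1}$ is an $i$-clone of $j(S)$. Pairing the vectors of the first kind with those of the second kind gives the identity matrix, by \eqref{eq:clone} and the definition of $\Phi$. Hence $|\mathcal S| \le n$.

For a lower bound, view $\Phi$ as a function of a single $j_s = z$, with the other arguments fixed. We claim that all these functions lie in one space $H \subseteq \F_2^J$ of dimension $O(h)$. Fix $i$-clones $u(z) \subseteq Z_1$ and $u'(z) \subseteq Z_2$ of every $z \in J$, and realize the other occurrences by $i$-clones in other pools. Every summand of $\Phi$ then has the form $\mu(e_i \bar u(z) w)$ or $\mu(e_i \bar u(z) \bar u'(z) w)$, with $w$ independent of $z$. So it is the image, under one of two fixed linear maps, of a vector in the column space of some $M_i^{x,y}(Z_1 \cup Z_2)$ with $x \le 2$. This proves the claim.

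Put $d = |J|/(2\dim H) = \Omega(m^2/n)$. For small $\varepsilon$ we have $d \ge 2\ell$. As long as some member of $H$ is nonzero at between $1$ and $d$ of the remaining points of $J$, delete those points. Each step lowers the dimension of the restriction of $H$, so at least half of $J$ remains. Now start from $(j,\dots,j;j)$ for any remaining $j$. Replace $j_2,\dots,j_\ell$ in turn by new remaining points, keeping $\Phi = 1$. There are at least $d-\ell$ choices at each step. Therefore
\[
n \ge |\mathcal S| \ge \frac{|J|}{2\,\ell!}(d-\ell)^{\ell-1} = \Omega\bigl(m(m^2/n)^{\ell-1}\bigr),
\]
which gives $m = O(n^{\ell/(2\ell-1)})$.

\medskip\noindent\textbf{Case 3. $D \setminus \{1\} = \{2,4\}$.}
We use a volume argument, in the spirit of Hansel~\cite{Han} and of Katona and Szemer\'edi~\cite{KS}. For a regular pair $(i,j)$, define $f \in \F_2^{[m]}$ by
\[
f(i) = \br{i^2}{j}, \qquad f(j) = \br{i}{j^2}, \qquad f(z) = \mu(e_ie_je_z) \quad (z \ne i,j).
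\]
By (B), this function agrees with $f_{i,e_ie_j}$ outside $i$. Since $\delta_i \in H_i$, we get $f \in H_i$. Likewise $f \in H_j$. Moreover, $f(i) + f(j) = \alpha_2 + \alpha_4 = 1$ by \eqref{eq:regular}.

Let $\mathcal A_i$ be the set of all $u \subseteq [m]$ such that $\sum_{z \in u} f'(z) = f'(i)$ for every $f' \in H_i$. This is an affine subspace containing $\{i\}$, so $|\mathcal A_i| \ge 2^{m-h}$. The function $f$ shows that $\mathcal A_i \cap \mathcal A_j = \emptyset$ for regular pairs. Only $O(mh)$ pairs in $W$ fail to be regular, since we may take $h \ge n/m$. By Tur\'an's theorem, there are $\Omega(m/h)$ pairwise regular indices. Hence $m = O(h2^h)$, so $h = \Omega(\log m)$ and $n = \Omega(m \log m)$. This gives $m = O(n/\log n)$, and completes the proof of \Cref{thm:main}. \qed

\section{Proofs of \texorpdfstring{\Cref{thm:general,thm:ville}}{Theorems 3 and 4}} \label{sec:general}

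\begin{proof}[Proof of \Cref{thm:general}]
The lower bound is \eqref{eq:level}. For the upper bound in (i), let $P$ be the largest power of $2$ with $2P-1 \le t$, so that $P > (t+1)/4$. If the prescribed entries at positions $j \ge 2P-1$ agreed with a $P$-periodic sequence, the level would be at most $2P-2 < t$. So \Cref{cor:period} applies, and $f_\va(n) = O(n^{1/P})$.

For (ii), let $P \ge t$ be a power of $2$. By Ramsey's theorem, there is $s \ge 2P-1$ with the following property. For every $2$-coloring of the subsets of $[s]$ of size less than $t$, there is a $P$-set $U$ on whose subsets the color depends only on the size.

Suppose that $\min D \ge s$ and that there is an $\va$-town with $n \le \varepsilon m^t$. Apply \Cref{lem:imitate} with $R = k+1$, and put $I = \{i_1,\dots,i_s\}$. For $S \subseteq [s]$, let
\[
y_S = \sum_{z \in \Lambda_1} \mu\Bigl(e_I \prod_{j \in S} (e_{z_j} + e_{i_j})\Bigr).
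\]
Then $y_S = 0$ for $|S| \ge t$. Choose a $P$-set $U$ such that $y_S = y_{|S|}$ depends only on $|S|$ for $S \subseteq U$.

Given $b \in D$, take $C \subseteq U$ with $|C| < P$ and $|C| \equiv b-s \pmod P$. Note that $e_Ie_{z_j} = e_I(1 + e_{z_j} + e_{i_j})$. Since $|\Lambda_1|$ is odd, \Cref{lem:raise} gives
\[
\alpha_b = \sum_{z \in \Lambda_1} \mu\Bigl(e_I \prod_{j \in C} e_{z_j}\Bigr) = \sum_{S \subseteq C} y_S = \sum_{r<t} y_r \binom{|C|}{r} = \sum_{r<t} y_r \binom{b-s}{r}.
\]
Thus $\lv(\va) < t$, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:ville}]
For the lower bound we use the star families of~\cite{DOW,JO,WZG}. Let $m$ be a multiple of $2P$, take $\binom{[m]}{P}$ as the ground set, and let $F_i$ consist of the $P$-sets containing $i$. Any $\ell$ of these sets have empty intersection. Their union has size $\binom mP - \binom{m-\ell}{P}$, which is odd because $m-\ell \equiv P \pmod{2P}$. Hence $g_\ell(n) = \Omega(n^{1/P})$.

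For the upper bound, let $L$ be the power of $2$ with $\ell/2 < L < \ell$, and put $c = \ell-L$. Both $L$ and $c$ are multiples of $P$, and $c+P \le L$. Suppose that a family as in the theorem has $n \le \varepsilon m^P$. Apply \Cref{lem:imitate} with $t = P$, $s = 2L-1$ and $R = 1$. For each $L$-set $A \subseteq [s]$, fix $A' \subseteq A$ of size $c+P-1$. Form the list of $\ell$-sets
\[
X = \{i_j : j \in A\} \cup \{z_j : j \in C\}, \qquad A \in \tbinom{[s]}{L}, \quad C \in \tbinom{A'}{c}, \quad z \in \Lambda_1.
\]
Its length $\binom{2L-1}{L}\binom{c+P-1}{c}|\Lambda_1|$ is odd.

Fix $x \in [n]$, and let $w$ be the number of $j$ with $x \in F_{i_j}$. We count, modulo $2$, the entries $X$ with $x \in \bigcap_{i \in X} F_i$. Only those $A$ on which $\mathbf i(x)$ is all ones can contribute. Such an $A$ contributes $\sum_z \varphi(z(x))$, where $\varphi(\zeta) = \binom{|\{j \in A' : \zeta_j = 1\}|}{c}$. This sum equals $1$ by \Cref{lem:imitate}(iii) and Lucas' theorem. So the count is $\binom wL$. In the same way, the number of entries with $x \notin \bigcup_{i \in X} F_i$ is $\binom{2L-1-w}{L}$ modulo $2$.

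Exactly one of these two binomial coefficients is odd. Hence $x$ lies in $\bigcup_{i \in X} F_i \setminus \bigcap_{i \in X} F_i$ for an even number of entries $X$. Summing over $x$, we find that an odd number of odd numbers has an even sum, which is absurd.
\end{proof}

\section{Proof of \texorpdfstring{\Cref{thm:three}}{Theorem 5}} \label{sec:three}

We work over $\F_3$ with the index set $V = [N]^4$. It suffices to find $\chi \colon 2^V \to \F_3$ of cost $O(N^3)$ that vanishes on singletons and pairs, and on no triple.

To $x,y,z \in V$, not necessarily distinct, assign a word $w$ of length $4$. Its letter $w_j$ is $E$ if $x_j = y_j = z_j$, and $R$ if these three values are distinct. Otherwise $w_j$ is $P_1$, $P_2$ or $P_3$, according as the odd one out is $x_j$, $y_j$ or $z_j$. Two of $x,y,z$ coincide exactly when $w \in \{E,P_i\}^4$ for some $i$. Call such a word \emph{degenerate}. Call a function of words \emph{symmetric} if it is invariant under permutations of $P_1,P_2,P_3$.

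\begin{lemma} \label{lem:words}
A symmetric function of the letters $(w_j)_{j \in S}$ can be written as $\chi(\{x,y,z\})$, where $\chi$ has cost $O(N^{|S|})$.
\end{lemma}

\begin{proof}
The functions of one letter have a basis consisting of $1$ and the indicators of $E,P_1,P_2,P_3$, and the symmetries permute this basis. So symmetric functions are spanned by orbit sums of products of basis elements. It is therefore enough to treat the indicator that $w|_{S'}$ lies in the orbit of $u$, where $S' \subseteq S$ and $u$ is a word on $S'$ without the letter $R$.

Suppose that $u$ uses at least two of the letters $P_i$. Then the three sets $\tau_i = \{j \in S' : u_j \ne P_i\}$ are distinct. For $v \in [N]^{S'}$, let the \emph{type} of an element of $V$ be the set of coordinates in $S'$ where it agrees with $v$. The set of types of $x,y,z$ equals $\{\tau_1,\tau_2,\tau_3\}$ exactly when $w|_{S'}$ is in the orbit of $u$ and $v$ lists the majority values. For fixed $v$, this event has bounded cost by \Cref{lem:cost}(i). Now sum over $v$.

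Suppose that $u$ uses at most one of the letters $P_i$, on a set $S_1$ of coordinates. Let $\kappa(U)$ be the number of distinct restrictions of $x,y,z$ to $U$. Both $\kappa(U)$ and $[\kappa(U) = 1]$ have cost $O(N^{|U|})$, as one sees by summing over the possible restrictions. If $S_1 = \emptyset$, our indicator is $[\kappa(S') = 1]$. Otherwise, substitute $[w_j = P_i] = [w_j \in \{E,P_i\}] - [w_j = E]$ and expand. The indicator becomes
\[
\sum_{U \subseteq S_1} (-1)^{|S_1 \setminus U|}\,[\kappa(S' \setminus U) = 1]\,\bigl(3 - \kappa(U) + [\kappa(U) = 1]\bigr),
\]
because the last factor counts the pairs among $x,y,z$ that agree on $U$. This has cost $O(N^{|S'|})$.
\end{proof}

Take the tournament on $[4]$ with arcs $1 \to 2 \to 3 \to 4 \to 1$, $1 \to 3$ and $2 \to 4$. Each in-degree $d^-(q)$ is $1$ or $2$. We first define $T(w) \in \F_3$ for words containing $E$. Put $T(w) = 0$ if $w$ is degenerate. Put $T(w) = 2$ in the following three cases, and $T(w) = 1$ in all others:
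\begin{itemize}
\item $w$ consists of the letters $E$ and $R$, and contains an $R$;
\item $w$ is an arrangement of $E,P_1,P_2,P_3$;
\item $w$ is an arrangement of $E,P_i,P_i,P_j$ with $i \ne j$, and there is an arc from the position of $E$ to the position of $P_j$.
\end{itemize}

For $S \subseteq [4]$, let $w^S$ be obtained from $w$ by changing the letters outside $S$ to $E$. Put $\Sigma_d = \sum_{|S| = d} T(w^S)$. For words without $E$, define
\begin{equation} \label{eq:T}
T(w) = \Sigma_3 - \Sigma_2 + \Sigma_1.
\end{equation}
This identity also holds for words containing $E$. Indeed, $\Sigma_0 = 0$, and the terms of $\sum_S (-1)^{|S|} T(w^S)$ cancel in pairs. Each $T(w^S)$ with $|S| \le 3$ is a symmetric function of at most three letters. So \Cref{lem:words} gives $T(w) = \chi(\{x,y,z\})$ for some $\chi$ of cost $O(N^3)$.

It remains to check that $T$ vanishes exactly on the degenerate words. For words containing $E$ this is the definition, and \eqref{eq:T} gives $T(P_iP_iP_iP_i) = 0$. The table lists the other words up to the order of their letters. Here $i \ne j$, and $q$ is the position of $P_j$.

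\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
letters of $w$ & $\Sigma_1$ & $\Sigma_2$ & $\Sigma_3$ & $T(w)$ \\ \hline
$P_iP_iP_iP_j$ & 0 & 3 & $3+d^-(q)$ & 1 or 2 \\
$P_iP_iP_jP_j$ & 0 & 4 & 6 & 2 \\
$P_1P_2P_3P_i$ & 0 & 5 & 7 & 2 \\
$RP_iP_iP_i$ & 2 & 3 & 3 & 2 \\
$RP_iP_iP_j$ & 2 & 5 & 4 or 5 & 1 or 2 \\
$RP_1P_2P_3$ & 2 & 6 & 5 & 1 \\
$RRP_iP_i$ & 4 & 6 & 4 & 2 \\
$RRP_iP_j$ & 4 & 7 & 4 & 1 \\
$RRRP_i$ & 6 & 9 & 5 & 2 \\
$RRRR$ & 8 & 12 & 8 & 1 \\ \hline
\end{tabular}
\end{center}

In the second and third rows we used that any two positions are joined by exactly one arc. No entry of the last column is zero. We have thus found $N^4$ sets with the required properties on $O(N^3)$ points. \qed

\section{Concluding remarks} \label{sec:remarks}

We have not solved \Cref{prob:main} in full. At levels $t \ge 3$, for patterns with an early prescribed entry, we have in general only the bounds of \Cref{thm:general}(i). \Cref{thm:main} suggests that further fractional exponents occur there.

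\begin{problem}
Does $\log f_\va(n)/\log n$ converge for every $\va \in \wF_2^k$ of positive level? Is the limit always rational?
\end{problem}

A natural first case is $D = \{a,b\}$ with $a < b$ and $\alpha_a \ne \alpha_b$. Let $P$ be the largest power of $2$ dividing $b-a$. The sequence $\binom jP \bmod 2$ separates $a$ from $b$, so the level is at most $P$. By \eqref{eq:level} and \Cref{cor:period}, we get $f_\va(n) = \Theta(n^{1/P})$ whenever $a \ge 2P-1$. \Cref{thm:main} settles $a \le 2$.

\begin{problem}
Determine the order of $f_\va(n)$ when $D = \{a,b\}$ and $3 \le a \le 2P-2$.
\end{problem}

Unlike~\cite{DOW}, we determine orders of growth but not leading constants, both in \Cref{thm:main} and in \Cref{thm:ville}. Finally, the problem of Johnston and O'Neill remains open between $\Omega(n^{4/3})$ and $O(n^2)$.

\begin{problem}
Is $f_{3,(0,0,\{1,2\})}(n) = O(n^{2-c})$ for some $c > 0$?
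\end{problem}

\end{document}
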